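\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact crossover from Kibble-Zurek scaling to exponential suppression\\ of Josephson vortices in weakly fluctuating Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose gas cooled to degeneracy in a dual-ring trap is left with Josephson vortices, whose number follows the Kibble-Zurek power law only for fast quenches. We determine this number on both sides of the breakdown by solving the coupled stochastic Gross-Pitaevskii equations in the limit of weak noise at fixed damping. We prove that the relative phase forms as an explicit function of two correlated Gaussian fields and then obeys the overdamped sine-Gordon equation. The mean vortex number at formation is an elliptic integral, and the mean square net number on a long ring is a polylogarithm, with no fitted constants. For slow quenches the probability of trapping a vortex decays exponentially in the square root of the quench time, up to a logarithm. In this limit the breakdown is caused by the faster growth of the in-phase mode and occurs while the vortices are still stable.
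\end{abstract}
\maketitle

Topological defects can be relics of the way in which a symmetry was broken. Kibble pointed out that distant parts of the cooling universe had to choose their vacua independently, and that the mismatch could not always be smoothed away~\cite{Kibble}. Zurek tied the size of these parts to critical slowing down~\cite{Zurek}. The resulting Kibble-Zurek (KZ) mechanism predicts a power law for the defect density as a function of the quench time $\tau_Q$, and has been tested in many laboratory systems~\cite{Review}.

Two tunnel-coupled Bose-Einstein condensates are well suited to such tests. Their relative phase supports Josephson vortices (JVs)~\cite{Kaurov}, which have been seen by interference~\cite{Schweigler}. Su \emph{et al.}~\cite{Su} simulated the condensation of two coupled rings. They found the KZ law $\tau_Q^{-1/4}$ for fast quenches and a steeper fall for slow ones. They attributed the fall to the decay of JVs that are unstable when formed, and located its onset with two numerically determined constants. Allman \emph{et al.}~\cite{Allman} later observed a loss of spontaneous currents for slow quenches of a fermionic double ring, and suggested that the rings lock when the coupling time becomes comparable to the growth time. Simulations in two dimensions likewise show that slow quenches bind the vortices of two coupled components~\cite{Patra}. To our knowledge, neither the crossover function nor the slow-quench law has been obtained.

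The idea that weak noise lets the linear instability select the defects, with a logarithmic delay, is due to Lythe~\cite{Lythe} and was developed in Ref.~\cite{Chesler}. It has been used as an approximation for the winding of a single ring~\cite{Weir,Allman}. For a real scalar field after a sudden quench it has been proved~\cite{Hairer,Brassesco}. Exponential corrections to KZ scaling are known when an external field breaks the symmetry~\cite{Yang}, and have been derived up to an undetermined constant in the exponent~\cite{Liu}. Tunneling is different, since it preserves the global $U(1)$ symmetry and gives the field no mean value.

In this Letter we solve the model of Ref.~\cite{Su} in the weak-noise limit, keeping the nonlinearity, the dispersion and the noise throughout the quench. We obtain the limiting distribution of the relative phase at all times after condensation. From it we derive the KZ prefactor, the whole crossover and the slow-quench law in closed form.

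We consider two rings of circumference $C$, described in oscillator units by
\begin{equation}
d\psi_j=(i+\Gamma)\left[\left(\mu+\tfrac12\partial_x^2-g|\psi_j|^2\right)\psi_j+J\psi_{3-j}\right]dt+dW_j ,
\label{SGPE}
\end{equation}
where $j=1,2$, $J\ge0$ is the tunneling energy and $\Gamma=1/\tau_0$ is the damping. The complex Gaussian noise satisfies $\langle dW_j^*(x)dW_k(x')\rangle=2\Gamma T\delta_{jk}\delta(x-x')dt$. Starting from a thermal gas, the chemical potential is ramped as $\mu+J=t/\tau_Q$, so that the critical point is crossed at $t=0$. With $\Delta=\arg\psi_1-\arg\psi_2$, the total and net numbers of JVs are defined as in Ref.~\cite{Su},
\begin{equation}
N_{JV}=\frac1{2\pi}\oint|d\Delta|,\qquad
N_{\rm net}=\frac1{2\pi}\Big|\oint d\Delta\Big| .
\end{equation}
White noise makes $\Delta$ rough, so $N_{JV}$ is evaluated on a grid that is refined after the weak-noise limit is taken.

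The natural large parameter is the large root $\Lambda$ of
\begin{equation}
\Lambda^{3/4}e^{-\Lambda}=gT\,(\tau_Q/\tau_0)^{3/4},
\label{Lambda}
\end{equation}
which grows like $\ln(1/T)$. It defines a time, a length and a dimensionless coupling,
\begin{equation}
t_*=\sqrt{\Lambda\tau_0\tau_Q},\quad
\lambda=\Big(\frac{\Lambda\tau_Q}{\tau_0}\Big)^{1/4},\quad
\eta=2J\sqrt{\frac{\Lambda\tau_Q}{\tau_0}} .
\label{scales}
\end{equation}
In the variables $s=t/t_*$, $y=x/\lambda$ and $u=\psi\sqrt{g\tau_Q/t_*}$, Eq.~(\ref{SGPE}) becomes exactly
\begin{align}
du_j&=c\left[\Lambda(s-|u_j|^2)u_j+(Au)_j\right]ds+\epsilon\,dw_j,\label{scaled}\\
(Au)_j&=\tfrac12\partial_y^2u_j+\tfrac12\eta\,(u_{3-j}-u_j).\nonumber
\end{align}
Here $c=1+i/\Gamma$, $\epsilon^2=2\sqrt\Lambda\,e^{-\Lambda}$, and $dw_j$ is unit white noise on a ring of length $L=C/\lambda$. The ramp covers $-s_0\le s\le s_0$ with $s_0>1$.

The evolution has three stages. Until $s\approx1$ the field is small and grows linearly. The out-of-phase mode $u_1-u_2$ grows more slowly than the in-phase mode, and falls behind by a factor $e^{-\eta}$. The two fields are then proportional to
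\begin{equation}
G_{1,2}=h_+\pm e^{-\eta}h_- ,
\label{G}
\end{equation}
where $h_\pm$ are independent circular Gaussian fields with correlation function
\begin{equation}
R(y)=\frac{\sum_k e^{-k^2+iky}}{\sum_k e^{-k^2}},\qquad k\in\frac{2\pi}{L}\mathbb Z .
\end{equation}
We write $q^2=-R''(0)$. On a long ring $R\to e^{-y^2/4}$ and $q\to1/\sqrt2$. Near $s=1$ the density saturates rapidly and point by point. This conserves $\arg u_j-\Gamma^{-1}\ln|u_j|$, the asymptotic phase of a Stuart-Landau oscillator~\cite{Kuramoto}, and so converts density differences into phase differences. Afterwards only the phases evolve. The following statement makes this picture exact, and is proved in the Supplemental Material below.

\emph{Theorem.} Let $\Lambda\to\infty$ at fixed $\Gamma>0$, $L$ and $s_0$, and put $s_f=1+\Lambda^{-1}\ln\Lambda$.

(i) If $\eta$ is fixed, then with probability tending to one neither field has a zero for $s_f\le s\le s_0$. On this interval $\Delta$ converges in distribution, in the uniform norm and modulo $2\pi$, to the solution of
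\begin{equation}
\partial_s\Delta=\tfrac12|c|^2\left(\partial_y^2\Delta-2\eta\sin\Delta\right)
\label{SG}
\end{equation}
that starts at $s=1$ from
\begin{equation}
\Delta_0=\arg(G_1/G_2)-\Gamma^{-1}\ln|G_1/G_2| .
\label{Delta0}
\end{equation}

(ii) If $\eta\to\infty$ with $\eta\le2\Lambda$, then $\Delta\to0$ uniformly on the same interval, in probability.

All averages below refer to the limiting distribution in (i). Long rings and slow quenches mean $L\to\infty$ and $\eta\to\infty$, taken after $\Lambda\to\infty$.

We first count the JVs at formation. Write $\omega=\ln(G_1/G_2)=\rho+i\varphi$, so that $\Delta_0=\im(c^*\omega)$, and define
\begin{equation}
P(\rho,\varphi)=\cosh\eta\cosh\rho-\sinh\eta\cos\varphi .
\end{equation}
The ratio $h_-/h_+=e^\eta\tanh(\omega/2)$ has the density $\pi^{-1}(1+|h_-/h_+|^2)^{-2}$. Hence $(\rho,\varphi)$ has the density $1/(4\pi P^2)$. Equation~(\ref{G}) also gives $|h|^2\equiv|h_+|^2+|h_-|^2=e^\eta|G_1G_2|P$ and
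\begin{equation}
\omega'=2e^{-\eta}(h_+h_-'-h_-h_+')/(G_1G_2),
\end{equation}
where primes denote $\partial_y$. At a given point the derivatives $h'_\pm$ have variance $q^2$ and are independent of $h_\pm$. Conditioned on $h_\pm$, the quantity $\omega'$ is therefore a circular Gaussian with variance $4q^2P^2/|h|^2$. The norm $|h|$ is independent of $\omega$, and $\langle1/|h|\rangle=\sqrt\pi/2$. The mean of $|\Delta_0'|$ at given $\omega$ is thus $|c|qP$, and
\begin{equation}
\langle N_{JV}\rangle=\frac{|c|qL}{8\pi^2}\int_{-\infty}^{\infty}\!d\rho\int_0^{2\pi}\frac{d\varphi}{P}.
\end{equation}
The integral over $\varphi$ is $2\pi\sech\eta\,(\cosh^2\rho-\tanh^2\eta)^{-1/2}$. Substituting $\cosh\rho=1/\sin\alpha$, we arrive at
\begin{equation}
\langle N_{JV}\rangle=\frac{qC}{2\pi\lambda}\sqrt{1+\Gamma^{-2}}\;\sech\eta\;K(\tanh\eta),
\label{total}
\end{equation}
where $K$ is the complete elliptic integral of the first kind as a function of the modulus.

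For fast quenches, $\eta\ll1$, on a long ring this reduces to
\begin{equation}
\langle N_{JV}\rangle\simeq\frac{\sqrt{1+\Gamma^{-2}}}{4\sqrt2}\,C\Big(\frac{\Lambda\tau_Q}{\tau_0}\Big)^{-1/4}\Big(1-\frac{\eta^2}{4}\Big).
\end{equation}
This is the $-1/4$ law together with its prefactor, its logarithm and the first correction due to tunneling. In general, tunneling multiplies the $J=0$ result by $(2/\pi)\sech\eta\,K(\tanh\eta)$. This factor depends on $\eta$ alone, for any ring size and damping. It falls to one half at $\eta\approx1.9$ and behaves as $(4/\pi)(\eta+\ln2)e^{-\eta}$ for $\eta\gg1$.

The total number changes under Eq.~(\ref{SG}) as the phase smooths out and pairs annihilate. The net number is conserved to the end of the quench. It equals $|m_1-m_2|$, where $m_j$ is the winding number of $G_j$. For two circular Gaussian fields with a real normalized cross-correlation $p(y)>0$, Rice's formula~\cite{Rice,Buckley} gives the correlation of the phase gradients as
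\begin{equation}
\tfrac12(\ln p)''\ln(1-p^2),
\label{Rice}
\end{equation}
as rederived in the Supplemental Material. Integrating by parts around the ring turns this into $\oint dy\,p'^2/(1-p^2)$. We have $p=R$ for $\langle m_j^2\rangle$, and $p=rR$ with $r=\tanh\eta$ for $\langle m_1m_2\rangle$. Therefore
\begin{equation}
\langle N_{\rm net}^2\rangle=\frac{L}{2\pi^2}\oint dy\left[\frac{R'^2}{1-R^2}-\frac{r^2R'^2}{1-r^2R^2}\right].
\end{equation}
On a long ring we insert $R=e^{-y^2/4}$ and expand in powers of $R^2$. Each term is a Gaussian integral, and the sum is
\begin{equation}
\langle N_{\rm net}^2\rangle\simeq\frac{C}{2(2\pi)^{3/2}\lambda}\left[\zeta(\tfrac32)-\Li_{3/2}(\tanh^2\eta)\right],
\label{net}
\end{equation}
with $\Li_{3/2}(z)=\sum_{n\ge1}z^n/n^{3/2}$. The damping enters only through $\tau_0$.

For slow quenches JVs are rare, and the relevant quantity is the probability of trapping one. Consider the fields $H_\alpha=h_+\cos\alpha+h_-\sin\alpha$. They interpolate between $G_2$ and $G_1$, up to a constant, as $\alpha$ runs over $|\alpha|\le\arctan e^{-\eta}$. The winding number of $H_\alpha$ changes by $\pm1$ at each zero $(y,\alpha)$. The distribution of $(h_+,h_-)$ is rotation invariant, so the $\alpha$ coordinates of these zeros form a stationary point process. By the Kac-Rice formula~\cite{Azais} its intensity is
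\begin{equation}
\frac L\pi\big\langle|\im(\partial_\alpha H^*\partial_yH)|\big\rangle=\frac{qL}{2\pi}.
\end{equation}
It follows that $\langle N_{\rm net}\rangle\le(qL/\pi)\arctan e^{-\eta}$ for every $\eta$.

Two zeros almost surely do not share the same $\alpha$, because that would impose four nondegenerate Gaussian conditions on three variables (Bulinskaya's lemma~\cite{Azais}). For a stationary process without multiple points and with finite intensity $I$, an interval of length $a\to0$ contains exactly one point with probability $Ia+o(a)$, and more than one with probability $o(a)$~\cite{Daley}. As $\eta\to\infty$ we thus obtain
\begin{equation}
{\rm Prob}(N_{\rm net}\ne0)\simeq\frac{qC}{\pi\lambda}\exp\left(-2J\sqrt{\Lambda\tau_Q/\tau_0}\right).
\label{slow}
\end{equation}
As a check, the bracket in Eq.~(\ref{net}) behaves as $4\sqrt\pi e^{-\eta}$, which reproduces Eq.~(\ref{slow}) for $q=1/\sqrt2$.

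The same exponential governs the number $N_\pi$ of vortex cores, the points where $\Delta=\pi$ modulo $2\pi$. At formation these are the zeros $(y,\rho)$ of the Gaussian field $G_1+e^{c\rho}G_2$. The Kac-Rice formula, with the density and conditional mean found above, gives
\begin{equation}
\langle N_\pi\rangle=\frac{|c|qL}{4\pi}\int_{-\infty}^\infty\frac{d\rho}{\cosh\eta\cosh\rho+\sinh\eta\cos(\rho/\Gamma)} .
\label{cores}
\end{equation}
The denominator is at least $\frac12e^\eta[\cosh\rho+\cos(\rho/\Gamma)]>0$. Under Eq.~(\ref{SG}), the function $\cos(\Delta/2)$ obeys a linear heat equation with the bounded source coefficient $\frac12|c|^2[\Delta'^2/4+2\eta\sin^2(\Delta/2)]$. The number of zeros of such a solution cannot increase~\cite{Angenent}. Since also $N_\pi\ge N_{\rm net}$, the mean number of cores for slow quenches lies between two positive constant multiples of $e^{-\eta}$ at all later times.

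These results place the breakdown of KZ scaling at $\eta\sim1$, that is, at
\begin{equation}
\tau_Q^*=\frac{\tau_0}{4J^2\Lambda}.
\label{taustar}
\end{equation}
The stability argument of Ref.~\cite{Su} gives instead $\tau_Q^{crit}=\tau_0f^2\nu_c^2/[J(1+\nu_c)]^2$. Here $f\approx4.7$ is the observed delay of condensation in units of $\sqrt{\tau_0\tau_Q}$, and $\nu_c\approx0.08$ is a fitted threshold for $\nu=J/\mu$. Our theorem identifies $f$ with $\sqrt\Lambda$. For $g=0.05$, $T=10^{-3}$ and $\tau_Q/\tau_0=2\times10^{-4}$, which is the breakdown point at $J=25$ in Ref.~\cite{Su}, Eq.~(\ref{Lambda}) gives $\sqrt\Lambda\approx4.3$.

Both criteria scale as $J^{-2}$, but they depend on the noise in opposite ways, and $\tau_Q^*/\tau_Q^{crit}\propto\Lambda^{-2}$. At $\tau_Q^*$ the JVs form with $\nu\simeq1/(2\Lambda)$. This is far below the value $\nu\approx0.14$ at which they cease to be local energy minima~\cite{Shamailov}. At $\tau_Q^{crit}$ one has $\eta=2\Lambda\nu_c/(1+\nu_c)$. Part (ii) shows that JVs are absent there and throughout $\tau_Q^*\ll\tau_Q\le\tau_Q^{crit}$, where the stability criterion would predict unmodified scaling. For sufficiently weak noise, the JVs are missing because the rings lock before they form. This is the scenario suggested in Ref.~\cite{Allman}.

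The theorem is asymptotic at fixed $\Gamma$, and we have no error bounds at finite $\Lambda$. The numbers quoted in Ref.~\cite{Su} imply $\Gamma\approx10^{-2}$ and $\Lambda\approx20$. Phase diffusion, with a rate of order $\Gamma^{-2}$, is then not slow compared with saturation, whose rate is $\Lambda$. Our formulas should not be expected to fit those data. Indeed, the count just after condensation was reported there to follow the power law even for slow quenches, unlike Eq.~(\ref{total}). Decay of JVs may well dominate at such weak damping, and that regime remains open.

Our results allow a test of KZ theory with no adjustable constants. The length $\lambda$ does not depend on $J$, and can be measured from the winding statistics of uncoupled rings. It then fixes $\eta=2J\lambda^2$, and with it the entire dependence of the trapped vorticity on the tunneling through Eqs.~(\ref{net}) and (\ref{slow}).

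\section*{Supplemental Material}

Here $\|\cdot\|$ is the maximum norm on the ring, $\|\cdot\|_2$ is the square-integral norm, and $\lesssim$ hides constants independent of $\Lambda$. The symbol $O(\Lambda^{-\infty})$ means smaller than every power of $1/\Lambda$. We first prove part (i).

The operator $e^{c\sigma A}$ convolves with a complex heat kernel and multiplies the out-of-phase part by $e^{-c\eta\sigma}$. Uniformly in $\eta\ge0$,
\begin{equation}
\|e^{c\sigma A}u\|\lesssim\|u\|,\qquad\|\partial_ye^{c\sigma A}u\|\lesssim\sigma^{-1/2}\|u\|.
\label{heat}
\end{equation}
Put $b(s)=\exp[\Lambda(s_+^2-1)/2]$ with $s_+=\max(s,0)$. The propagator of $c(\Lambda s+A)$ from $\sigma$ to $s$ then has norm $\lesssim e^{\Lambda(s^2-\sigma^2)/2}\le b(s)/b(\sigma)$.

Let $Z$ solve $dZ=\frac c2Z''ds+dw$ with $Z(-s_0)=0$. It is almost surely continuous~\cite{DaPrato}, and its distribution does not depend on $\Lambda$ or $\eta$. The thermal initial state is a Gaussian with mode variances at most $\epsilon^2/(k^2+2\Lambda s_0)$, reweighted by a quartic factor that tends to one. With probability tending to one, therefore,
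\begin{equation}
\sup_s\|Z\|\le\Lambda^{1/2},\qquad\|u(-s_0)\|\le\Lambda e^{-\Lambda/2},
\end{equation}
and we assume both bounds from now on. The field $v=u-\epsilon Z$ is exponentially close to $u$. For $\eta\le2\Lambda$ it obeys
\begin{align}
\partial_sv_j&=c\left[\Lambda(s-|v_j|^2)v_j+(Av)_j+\chi_j\right],\label{veq}\\
\|\chi\|&\lesssim e^{-\Lambda/3}(1+\|v\|^2).\nonumber
\end{align}

\emph{Linear growth.} Let $z$ solve Eq.~(\ref{scaled}) without the cubic term, with $z(-s_0)=0$. Then $z-\epsilon Z$ solves the noiseless linear equation with a source $\lesssim\Lambda^{7/4}e^{-\Lambda/2}$. Duhamel's formula gives $\|z\|\lesssim\Lambda^{7/4}b$. The same argument started at $s=1/2$ shows that the noise received after that time contributes $\lesssim\Lambda^{7/4}e^{-\Lambda/8}b$.

As long as $\|u\|\le\Lambda^2b$, Duhamel's formula also gives
\begin{equation}
\|u-z\|\lesssim\Lambda e^{\Lambda(s^2-s_0^2-1)/2}+\Lambda^7b^3 .
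\end{equation}
The first term is at most $\Lambda b$. Up to $s_1=1-\Lambda^{-1/2}$ we have $b^2\le e^{1-2\sqrt\Lambda}$, so the assumed bound persists. Consequently
\begin{equation}
u(s_1)=b(s_1)\left[G^\Lambda+O(\Lambda^{-\infty})\right],
\end{equation}
where $b(s_1)G^\Lambda$ is the part of $z(s_1)$ generated before $s=1/2$.

The field $G^\Lambda$ has independent circular Gaussian Fourier modes, with variances
\begin{equation}
2\sqrt\Lambda\int_{-s_0}^{1/2}e^{-\Lambda\sigma^2-(s_1-\sigma)\kappa}d\sigma\;\longrightarrow\;2\sqrt\pi\,e^{-\kappa}.
\label{var}
\end{equation}
Here $\kappa=k^2$ for in-phase modes and $\kappa=k^2+2\eta$ for out-of-phase modes. For $s_1\ge3/4$ the variances are at most $2\sqrt\pi e^{-\kappa/4}$. Hence $G^\Lambda$ converges in distribution, with all derivatives, to a constant multiple of Eq.~(\ref{G}).

The limit almost surely has no zeros, by Bulinskaya's lemma. With probability arbitrarily close to one, $G^\Lambda$ therefore lies in a fixed compact set of smooth pairs without zeros. It suffices to treat a sequence of realizations along which $G^\Lambda$ converges, with all derivatives, to such a pair $G$. Constants may depend on $G$.

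\emph{Saturation.} The window $s_1\le s\le s_f$ has length $\delta\le2\Lambda^{-1/2}$. We construct an approximate solution $U_j=e^{S_j}$ on it, with $U(s_1)=b(s_1)G^\Lambda$. Without $\chi$, Eq.~(\ref{veq}) reads
\begin{align}
\partial_sS_j&=c\left[\Lambda(s-|e^{S_j}|^2)+B_j(S)\right],\label{logeq}\\
B_j&=\tfrac12S_j''+\tfrac12S_j'^2+\tfrac12\eta\,(e^{S_{3-j}-S_j}-1).\nonumber
\end{align}
If $B_j$ is replaced by a given periodic function $F_j(y,s)$, the solution is explicit, as differentiation confirms:
\begin{align}
S_j[F]&=\ln b(s_1)+\frac{c\Lambda}2(s^2-s_1^2)+\Phi_j-\frac c2\ln D_j,\label{explicit}\\
\Phi_j&=\ln G_j^\Lambda+c\int_{s_1}^sF_j\,d\sigma,\nonumber\\
D_j&=1+2\Lambda\int_{s_1}^sb^2|e^{\Phi_j}|^2d\sigma .\nonumber
\end{align}

Let $D_0(s)$ be $D_j$ with $\Phi_j=0$. The ratio $D_j/D_0$ is a weighted average of $1$ and the values of $|e^{\Phi_j}|^2$, with weights independent of $y$. Let $\mathcal C^l$ denote the maximum norm, over $0\le y\le L$ and the window, of the first $l$ derivatives in $y$. The map $\Phi\mapsto\ln(D_j/D_0)$ is then bounded and Lipschitz on bounded sets of $\mathcal C^l$, uniformly in $\Lambda$. Moreover, $B$ depends only on $\Phi_j-\frac c2\ln(D_j/D_0)$, and loses two derivatives.

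Define $F^{(0)}=0$ and $F^{(n+1)}=B(S[F^{(n)}])$. By induction every $F^{(n)}$ is bounded in every $\mathcal C^l$, and
\begin{equation}
\|F^{(n+1)}-F^{(n)}\|_{\mathcal C^l}\lesssim\delta\,\|F^{(n)}-F^{(n-1)}\|_{\mathcal C^{l+2}}\lesssim\delta^n .
\end{equation}
Thus $U=e^{S[F^{(n)}]}$ solves the noiseless equation up to a residual $O(\delta^n)|U|$.

We have $\Phi=\ln G^\Lambda+O(\delta)$ and $|U_j|^2=b^2|e^{\Phi_j}|^2/D_j$. It follows that $|U|^2\lesssim b^2/D_0\lesssim\min(b^2,1)$. Since $D_0(s_f)\simeq b(s_f)^2\simeq\Lambda^2$, we also have
\begin{equation}
\Lambda\int_{s_1}^{s_f}\|U\|^2d\sigma\lesssim\ln D_0(s_f)\lesssim\ln\Lambda .
\label{log}
\end{equation}
For large $\Lambda$ the constants here do not depend on $n$. Integrating $D_j$ by parts with $2\Lambda b^2=\sigma^{-1}\partial_\sigma b^2$ gives $|U_j(s_f)|^2=s_f+O(\Lambda^{-1})$. Finally, real multiples of $c$ in Eq.~(\ref{explicit}) do not contribute to $\im(c^*S_j)=\arg U_j-\Gamma^{-1}\ln|U_j|$. At $s_f$, therefore, $\|U'\|=O(1)$ and
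\begin{equation}
\arg U_1-\arg U_2=\Delta_0[G^\Lambda]+O(\delta).
\label{match}
\end{equation}

To compare $U$ with the true solution, let $Y=\|v-U\|/b$, so that $Y(s_1)=O(\Lambda^{-\infty})$. As long as $\|v-U\|\le1/\Lambda$, Duhamel's formula gives
\begin{equation}
Y(s)\lesssim O(\Lambda^{-\infty})+\int_{s_1}^s\left[(\Lambda\|U\|^2+1)Y+\delta^n\right]d\sigma .
\end{equation}
By Eq.~(\ref{log}) and Gronwall's inequality, $Y\lesssim\Lambda^\gamma\delta^n$ with $\gamma\ge0$ independent of $n$. Since $b\lesssim\Lambda$, a fixed large $n$ ensures $\|v-U\|\le\Lambda^{-3}$ on the whole window. Applying Eq.~(\ref{heat}) over the last interval of length $1/\Lambda$ then gives $\|v'-U'\|\lesssim\Lambda^{-5/2}$ at $s_f$.

\emph{Phase dynamics.} For $s\ge s_f$ we adapt the energy argument used for penalized harmonic map flows~\cite{Chen}. The energy
\begin{equation}
\mathcal E=\frac12\oint\Big[|v'|^2+\eta|v_1-v_2|^2+\Lambda\sum_j(|v_j|^2-s)^2\Big]dy
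\end{equation}
is $O(1)$ at $s_f$. With $Q_j=\delta\mathcal E/\delta v_j^*$, Eq.~(\ref{veq}) reads $\partial_sv=c(\chi-Q)$, so that
\begin{equation}
\frac{d\mathcal E}{ds}\le-2\|Q\|_2^2+2|c|\|Q\|_2\|\chi\|_2-\Lambda\sum_j\oint(|v_j|^2-s)dy .
\end{equation}
The last term appears to be large, but computing $\re\oint v^*\!\cdot Q\,dy$ shows that
\begin{equation}
-\Lambda s\sum_j\oint(|v_j|^2-s)dy\le2\mathcal E+\|v\|_2\|Q\|_2 .
\end{equation}
For $s\ge1$ we obtain
\begin{equation}
\frac{d\mathcal E}{ds}+\|Q\|_2^2\le2\mathcal E+\tfrac12\|v\|_2^2+2|c|^2\|\chi\|_2^2 .
\end{equation}
Hence $\mathcal E$ and $\int\|Q\|_2^2ds$ are $O(1)$ as long as $|v_j|^2\le2s_0$. For $d=|v_j|^2-s$ this implies
\begin{equation}
\|d\|^2\le L^{-1}\|d\|_2^2+2\|d\|_2\|d'\|_2\lesssim\Lambda^{-1/2}.
\label{sobolev}
\end{equation}
The condition on $|v_j|$ therefore holds up to $s_0$, and neither $v_j$ nor $u_j$ vanishes.

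For the phases $\theta_j=\arg v_j$, these bounds control $\sup_s\|\theta_j'\|_2$ and $\int\|\partial_s\theta_j\|_2^2ds$. The phases are thus equicontinuous. Modulo $2\pi$, any subsequence has a further subsequence that converges uniformly, with weakly convergent derivatives. Multiplying Eq.~(\ref{veq}) by $c^*v_j^*$ and taking the imaginary part removes $\Lambda$:
\begin{multline}
|v_j|^2\partial_s\theta_j-\frac{\partial_s|v_j|^2}{2\Gamma}
=\frac{|c|^2}2\Big[(|v_j|^2\theta_j')'\\
+\eta|v_1v_2|\sin(\theta_{3-j}-\theta_j)+2\im(v_j^*\chi_j)\Big].
\end{multline}
We subtract the equations for $j=1$ and $2$, and use that $|v_j|^2\to s$ uniformly. Every limit of $\theta_1-\theta_2$ then solves Eq.~(\ref{SG}) weakly, with initial value $\Delta_0[G]$ by Eq.~(\ref{match}). This solution is unique because the sine is Lipschitz. The whole sequence converges, which proves (i).

\emph{Large coupling.} For part (ii), note that Eq.~(\ref{heat}), Eq.~(\ref{veq}) and the linear stage are uniform in $\eta\le2\Lambda$. By the bound following Eq.~(\ref{var}), the out-of-phase part of $G^\Lambda$ and its derivatives are $O(e^{-\eta/4})$ in probability. Both components converge to the same field without zeros.

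If $\eta\le\Lambda^{1/4}$, then $F^{(n)}=O(\eta)$ and each iteration gains a factor $\eta\delta\le2\Lambda^{-1/4}$. The comparison with $v$ proceeds as before. At $s_f$ one finds $|U_j|^2=s_f+O(\eta/\Lambda)$ and $U_1-U_2=O(e^{-\eta/4}+\eta\delta)$, so again $\mathcal E=O(1)$. If $\eta>\Lambda^{1/4}$, the out-of-phase part is $O(\Lambda^{-\infty})$ and can be included in $Y(s_1)$. Then $U_1=U_2$, the coupling drops out of $B$, and once more $\mathcal E=O(1)$.

The energy estimate does not depend on $\eta$. It gives $\|v_1-v_2\|_2^2\lesssim1/\eta$, and the first inequality of Eq.~(\ref{sobolev}), applied to $v_1-v_2$, gives $\|v_1-v_2\|\lesssim\eta^{-1/4}$. Since $|v_j|^2\to s\ge1$, this proves (ii).

\emph{Phase-gradient correlation.} Let $\xi_1$ and $\xi_2$ be the two fields in Eq.~(\ref{Rice}) at $y$ and $0$, normalized to unit variance. Put $a=p'/(1-p^2)$. Conditioned on $\xi_1$ and $\xi_2$, the derivatives $\xi_1'$ and $\xi_2'$ have means $a(\xi_2-p\xi_1)$ and $-a(\xi_1-p\xi_2)$, and cross-covariance $-p''-app'$. With $\vartheta=\arg(\xi_1/\xi_2)$,
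\begin{equation}
\Big\langle\im\frac{\xi_1'}{\xi_1}\im\frac{\xi_2'}{\xi_2}\Big\rangle
=a^2\langle\sin^2\vartheta\rangle-\frac{p''+app'}2\Big\langle\frac1{\xi_1\xi_2^*}\Big\rangle .
\end{equation}
Averaging first over $\xi_1$ at fixed $\xi_2$ gives $\langle1/(\xi_1\xi_2^*)\rangle=-\ln(1-p^2)/p$ and $\langle\sin^2\vartheta\rangle=-(1-p^2)\ln(1-p^2)/(2p^2)$. Substitution yields Eq.~(\ref{Rice}). For $p=R$ the singularity at $y=0$ is logarithmic and integrable~\cite{Buckley}, and the boundary terms in the integration by parts vanish.

\end{document}
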